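# A SHORT PROOF OF THE FRACTIONAL BOXING INEQUALITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give an elementary proof of the inequality of Ponce and Spector
$$\mathcal H^{d-\alpha}_\infty(U)\le C(d)\,\alpha(1-\alpha)\int_U\int_{\mathbb R^d\setminus U}\frac{\mathrm dy\,\mathrm dz}{|y-z|^{d+\alpha}},$$
in its strong form, where one covering of the open set $U$ serves for all $\alpha\in(0,1)$. The proof consists of a counting argument on dyadic cubes, in which $\alpha$ does not appear, followed by the summation of geometric series. It needs no Poincaré inequality, isoperimetric inequality or Vitali-type covering lemma, and it treats all $\alpha$ at once. It also gives an explicit constant and Gustin's classical inequality.

## 1. INTRODUCTION AND MAIN RESULTS

Fix a dimension $d\ge1$ and let $|A|$ be the Lebesgue measure of $A\subset\mathbb R^d$. All coverings below are finite or countable. In 1960, Gustin [6] showed that the perimeter of a set controls the cost of covering it by balls:

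**Theorem 1.1.** *Every bounded open set $U\subset\mathbb R^d$ of finite perimeter is covered by open balls $B_{r_i}(x_i)$ such that*
$$\sum_i r_i^{d-1}\le C(d)\operatorname{Per}(U).$$

The main theorem of Ponce and Spector [13, Theorem 1.2] is a fractional counterpart of this estimate. We prove it in the following form, which specifies the constant and does not require $U$ to be bounded.

**Theorem 1.2.** *Every open set $U\subset\mathbb R^d$ of finite measure is covered by open balls $B_{r_i}(x_i)$, independent of $\alpha$, such that*
$$\sum_i r_i^{d-\alpha}\le 4(2d)^d\,\alpha(1-\alpha)\,P_\alpha(U)\qquad\text{for every }\alpha\in(0,1).$$

The quantity on the right is the fractional perimeter
$$P_\alpha(U):=2\int_U\int_{\mathbb R^d\setminus U}\frac{\mathrm dy\,\mathrm dz}{|y-z|^{d+\alpha}}=2\int_{\mathbb R^d}\frac{|U_h|}{|h|^{d+\alpha}}\,\mathrm dh,\tag{1.1}$$
where
$$U_h:=\{y\in U: y+h\notin U\}$$
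is the set of points that leave $U$ in one step $h$. The difficulty of the theorem lies in the factor $\alpha(1-\alpha)$, whose order is optimal at both endpoints by [4, 9].

The proof in [13] follows a scheme of Federer [5]. Around each point of $U$ one takes the largest ball in which $U$ has density $1/2$, and estimates its radius in two ways. For $\alpha\ge1/2$ one uses the Poincaré inequality of Bourgain, Brezis and Mironescu with the factor $1-\alpha$, obtained by Fourier analysis [2] or by compactness [12]. For $\alpha\le 1/2$ one estimates the tail of the kernel. Wiener's covering lemma then assembles the local bounds.

Myyryläinen, Pérez and Weigt [11] later derived this Poincaré inequality from the classical relative isoperimetric inequality. Kline, Lahti, Li and Zhou [8] combined their method with the scheme of [13] to extend the theorem to metric spaces. A relative version on John domains is proved in [7].

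Here we use the Calderón–Zygmund cubes of $U$ [3] and prove directly an estimate that does not involve $\alpha$. By a dyadic cube we mean a set $2^k(m+[0,1)^d)$ with $k\in\mathbb Z$ and $m\in\mathbb Z^d$. We write $2^{\mathbb Z}:=\{2^k:k\in\mathbb Z\}$ and $|h|_\infty:=\max_j|h_j|$.

**Theorem 1.3.** *Every open set $U\subset\mathbb R^d$ of finite measure is covered by disjoint dyadic cubes $Q_i$ whose side lengths $\ell_i$ satisfy*
$$\sum_i\ell_i^{d-1}\min\{\ell_i,t\}\le\frac{2^{d+2}}{t^d}\int_{|h|_\infty<t}|U_h|\,\mathrm dh\qquad\text{for every }t\in2^{\mathbb Z}.\tag{1.2}$$

The reason is that a point which leaves $U$ in $N$ equal steps must leave it at one of those steps. Theorem 1.2 follows on multiplying (1.2) by $t^{-\alpha}$ and summing over $t$. The scales above $\ell_i$ contribute $1/\alpha$, those below contribute $1/(1-\alpha)$, and these add up to $1/(\alpha(1-\alpha))$.

Section 2 records two consequences of these theorems. Section 3 contains the complete proofs of Theorems 1.2 and 1.3 and does not depend on Section 2. Section 4 compares the argument with the closest earlier work.

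## 2. HAUSDORFF CONTENT AND THE CLASSICAL PERIMETER

The Hausdorff content $\mathcal H^s_\infty(A)$ is the infimum of $\sum_i\omega_sr_i^s$ over all coverings of $A$ by balls $B_{r_i}(x_i)$, where $\omega_s=\pi^{s/2}/\Gamma(\frac s2+1)$. Since $\omega_s$ is bounded for $s\in[d-1,d]$, Theorem 1.2 gives the inequality in the abstract. As in [13, Theorem 1.3], integration over level sets turns it into a statement about functions.

**Corollary 2.1.** *For every $\alpha\in(0,1)$ and every continuous $\varphi\in L^1(\mathbb R^d)$,*
$$\int_0^\infty\mathcal H^{d-\alpha}_\infty(\{|\varphi|>s\})\,\mathrm ds\le C(d)\,\alpha(1-\alpha)\int_{\mathbb R^d}\int_{\mathbb R^d}\frac{|\varphi(y)-\varphi(z)|}{|y-z|^{d+\alpha}}\,\mathrm dy\,\mathrm dz.$$

*Proof, assuming Theorem 1.2.* For $s>0$ the set $\{|\varphi|>s\}$ is open and has finite measure, so the theorem applies to it. By Tonelli's theorem and symmetry in $y$ and $z$,
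$$\int_0^\infty P_\alpha(\{|\varphi|>s\})\,\mathrm ds=\int_{\mathbb R^d}\int_{\mathbb R^d}\frac{\big||\varphi(y)|-|\varphi(z)|\big|}{|y-z|^{d+\alpha}}\,\mathrm dy\,\mathrm dz.$$
The numerator is at most $|\varphi(y)-\varphi(z)|$. $\square$

Gustin's inequality is the limit of (1.2) at small scales.

*Proof of Theorem 1.1, assuming Theorem 1.3.* The standard translation estimate $\|u(\cdot+h)-u\|_{L^1}\le|h|\,|Du|(\mathbb R^d)$ for $u\in BV(\mathbb R^d)$ gives $|U_h|\le|h|\operatorname{Per}(U)$. Dividing (1.2) by $t$, we obtain
$$\sum_i\ell_i^{d-1}\min\{\ell_i/t,1\}\le2^{2d+2}\sqrt d\,\operatorname{Per}(U).$$
Let $t\to0$ by monotone convergence, and enclose each $Q_i$ in the concentric ball of radius $\sqrt d\,\ell_i$. $\square$

## 3. PROOFS OF THE MAIN RESULTS

Let $U\subset\mathbb R^d$ be open with $|U|<\infty$. Call a dyadic cube $Q$ *heavy* if
$$|Q\cap U|>2^{-d-1}|Q|.$$

**Lemma 3.1.** *Let $Q$ be a heavy cube of side $\ell$ that lies in no larger heavy cube. Then, for every $t\in2^{\mathbb Z}$,*
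$$\ell^{d-1}\min\{\ell,t\}\le\frac{2^{d+2}}{t^d}\int_{|h|_\infty<t}|Q\cap U_h|\,\mathrm dh.$$

*Proof.* Let $N:=\max\{\ell/t,1\}$, which is an integer, and let $R\supseteq Q$ be the dyadic cube of side $Nt=\max\{\ell,t\}$. The parent of $R$ has measure $2^d|R|$ and is not heavy, so $|R\cap U|\le|R|/2$.

For $h\in\mathbb R^d$, consider
$$A_h:=\{y\in Q\cap U:\ y+Nh\in R\setminus U\}.$$
This set is empty unless $|h|_\infty<t$, because both $y$ and $y+Nh$ must lie in $R$. Integrating first in $h$, we find
$$\int_{|h|_\infty<t}|A_h|\,\mathrm dh=|Q\cap U|\,\frac{|R\setminus U|}{N^d}\ge2^{-d-2}\,\ell^d\,t^d.\tag{3.1}$$

If $y\in A_h$, the sequence $y,\,y+h,\dots,\,y+Nh$ starts in $U$ and ends outside $U$. Hence $y+jh\in U_h$ for some $j\in\{0,\dots,N-1\}$. This point also belongs to $Q$: if $N=1$ it is $y$ itself, and if $N>1$ it lies between two points of the convex set $R=Q$. Thus $A_h$ is covered by the $N$ translates $(Q\cap U_h)-jh$, and
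$$|A_h|\le N\,|Q\cap U_h|.\tag{3.2}$$
The lemma follows from (3.1) and (3.2), since $\ell^d/N=\ell^{d-1}\min\{\ell,t\}$. $\square$

*Proof of Theorem 1.3.* Since $U$ is open, each of its points lies in a dyadic cube contained in $U$, and such a cube is heavy. Heavy cubes have measure less than $2^{d+1}|U|$, so each lies in a maximal one. The maximal heavy cubes $Q_i$ therefore cover $U$. They are disjoint, because two dyadic cubes are either nested or disjoint. Summing Lemma 3.1 over them gives (1.2). $\square$

*Proof of Theorem 1.2.* Take the cubes $Q_i$ of Theorem 1.3, let $x_i$ be their centers, and set $r_i:=\sqrt d\,\ell_i$. The balls $B_{r_i}(x_i)$ cover $U$ and do not depend on $\alpha$.

Let $\alpha\in(0,1)$. In the sums below, $t$ runs over $2^{\mathbb Z}$. Since $1-2^{-\alpha}\le\alpha$ and $2^{1-\alpha}-1\le1-\alpha$, every $\ell\in2^{\mathbb Z}$ satisfies
$$\sum_t\frac{\min\{\ell,t\}}{t^\alpha}=\ell^{1-\alpha}\Big(\frac1{1-2^{-\alpha}}+\frac1{2^{1-\alpha}-1}\Big)\ge\frac{\ell^{1-\alpha}}{\alpha(1-\alpha)}.\tag{3.3}$$
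Also, for $h\ne0$,
$$\sum_{t>|h|_\infty}\frac1{t^{d+\alpha}}\le\frac2{|h|_\infty^{d+\alpha}}\le\frac{2\,d^{(d+\alpha)/2}}{|h|^{d+\alpha}}.\tag{3.4}$$
Multiply (1.2) by $t^{-\alpha}$ and sum over $t$. By Tonelli's theorem, (3.3), (3.4) and (1.1),
$$\frac1{\alpha(1-\alpha)}\sum_i\ell_i^{d-\alpha}\le2^{d+2}\int_{\mathbb R^d}|U_h|\sum_{t>|h|_\infty}\frac1{t^{d+\alpha}}\,\mathrm dh\le2^{d+2}d^{(d+\alpha)/2}P_\alpha(U).$$
As $r_i^{d-\alpha}=d^{(d-\alpha)/2}\ell_i^{d-\alpha}$, the theorem holds with the constant $2^{d+2}d^d=4(2d)^d$. $\square$

## 4. THE ISOPERIMETRIC LEMMA OF MYYRYLÄINEN, PÉREZ AND WEIGT

The closest precedent for Theorem 1.3 is [11, Lemma 3.3], an isoperimetric inequality at a single scale. Its proof uses Calderón–Zygmund cubes at the same density level as ours. It also passes through an estimate of the type (1.2), inside a fixed cube and with averages over annuli, so the idea of working one scale at a time on these cubes is already present there.

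In [11] that estimate is reached by subdividing each cube, counting boundary subcubes with the classical relative isoperimetric inequality, sliding them to adjust their density, and comparing averages over shifted annuli [11, Lemmas 3.1 and 3.2]. Here (3.1) and (3.2) take the place of all these steps.

The two devices we use are classical. Inequality (3.2) is a localized form of
$$\|u(\cdot+Nh)-u\|_{L^1}\le N\|u(\cdot+h)-u\|_{L^1},$$
and subadditivity of this kind is used by Bourgain, Brezis and Mironescu in [1]. Inequality (3.3) is a discrete form of the identity
$$\int_0^\infty\frac{\min\{\ell,t\}}{t^{\alpha}}\,\frac{\mathrm dt}{t}=\frac{\ell^{1-\alpha}}{\alpha(1-\alpha)},$$
which accounts for the factor $\alpha(1-\alpha)$ in real interpolation; see Milman [10] and, for the fractional perimeter, [14].

The contribution of this note is the way they are combined. Taking the endpoint $y+Nh$ in the cube of side $\max\{\ell,t\}$ makes one count valid at every scale, while the point of exit always stays in $Q$. That count replaces both the Poincaré estimate and the tail estimate of [13, Lemmas 4.1 and 4.2], and the resulting bounds can simply be added because the cubes are disjoint.

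## REFERENCES

Statement numbers in [11] and [13] refer to the arXiv versions.

[1] J. Bourgain, H. Brezis and P. Mironescu, *Another look at Sobolev spaces*, in: Optimal Control and Partial Differential Equations, IOS, Amsterdam, 2001, 439–455.

[2] J. Bourgain, H. Brezis and P. Mironescu, *Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications*, J. Anal. Math. **87** (2002), 77–101.

[3] A. P. Calderón and A. Zygmund, *On the existence of certain singular integrals*, Acta Math. **88** (1952), 85–139.

[4] J. Dávila, *On an open question about functions of bounded variation*, Calc. Var. Partial Differential Equations **15** (2002), 519–527.

[5] H. Federer, *The area of a nonparametric surface*, Proc. Amer. Math. Soc. **11** (1960), 436–439.

[6] W. Gustin, *Boxing inequalities*, J. Math. Mech. **9** (1960), 229–239.

[7] M. Huang, P. Lahti, J. Li and Z. Wang, *Boxing inequalities for relative fractional perimeter and fractional Poincaré-type inequalities on John domains with the BBM factor*, arXiv:2604.21506.

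[8] J. Kline, P. Lahti, J. Li and X. Zhou, *Geometric inequalities related to fractional perimeter: fractional Poincaré, isoperimetric, and boxing inequalities in metric measure spaces*, arXiv:2511.04187.

[9] V. Maz'ya and T. Shaposhnikova, *On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces*, J. Funct. Anal. **195** (2002), 230–238.

[10] M. Milman, *Notes on limits of Sobolev spaces and the continuity of interpolation scales*, Trans. Amer. Math. Soc. **357** (2005), 3425–3442.

[11] K. Myyryläinen, C. Pérez and J. Weigt, *Weighted fractional Poincaré inequalities via isoperimetric inequalities*, arXiv:2304.02681.

[12] A. C. Ponce, *An estimate in the spirit of Poincaré's inequality*, J. Eur. Math. Soc. **6** (2004), 1–15.

[13] A. C. Ponce and D. Spector, *A boxing inequality for the fractional perimeter*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **20** (2020), 107–141; arXiv:1703.06195.

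[14] A. C. Ponce and D. Spector, *A note on the fractional perimeter and interpolation*, arXiv:1707.06001.
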